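\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\defeq}{\coloneqq}
\newcommand{\U}{\mathcal{U}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Van}{\mathsf{Van}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}
\newcommand{\brck}[1]{\Vert #1\Vert}
\newcommand{\prd}[1]{{\textstyle\prod_{#1}}\,}
\newcommand{\sm}[1]{{\textstyle\sum_{#1}}\,}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\y}{\mathbf{y}}
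\newcommand{\const}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}

\title{Higher axioms of choice and the stack completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In Univalent Foundations the axiom of choice has variants $\AC_{n,m}$, which concern $m$-truncations of products of $n$-types.
  We determine all implications among these axioms and the ``connected'' axioms of choice, answering two open questions from the book \emph{Homotopy Type Theory}.
  For $m<n$ the axiom $\AC_{n,m}$ does not depend on $m$, while its strength increases strictly with $n$.
  In particular, the ordinary axiom of choice does not imply that sets cover, or even that every univalent category is the Rezk completion of a strict one.
  The implications are proved with the methods behind the Rezk completion, and the countermodels are categories of stacks containing a generic sequence of points on spheres.
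  These categories also contain a simply connected acyclic object that is not contractible, so the ``plus principle'' is not provable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A mathematician who wishes to reason classically in Univalent Foundations (UF) is usually advised to assume the axiom of choice.
This axiom says that a product of merely inhabited sets, indexed by a set, is merely inhabited.
But not every type is a set, and many familiar uses of choice involve types that are not.
To build a skeleton of a category, we choose from a family of connected 1-types.
To give each component of a space a base point, we choose from types of arbitrary dimension.
It is not evident whether the ordinary axiom permits such choices.

The book~\cite{HoTTbook} makes the question precise.
For $-1\le n,m\le\infty$, let $\AC_{n,m}$ assert that for each set $X$ and each family $Y$ of $n$-types over $X$ we have a function
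\[ \Big(\prd{x:X}\trunc{m}{Y_x}\Big)\to\Big\Vert\prd{x:X}Y_x\Big\Vert_m. \]
The ordinary axiom is $\AC_{0,-1}$.
There is also the \emph{$m$-connected axiom of choice}, according to which a set-indexed product of $m$-connected types is $m$-connected.
Clearly $\AC_{n,m}$ implies $\AC_{k,m}$ for $k\le n$, and it is known that $\AC_{\infty,-1}$ holds in the simplicial model and implies the connected axioms.
Exercises 7.8(ii) and 7.10(ii) of~\cite{HoTTbook} ask, as open questions, what other implications there are.
Writing $\AC_n$ for $\AC_{n,-1}$, we give the following complete answer.
\begin{enumerate}
\item If $m\ge n$, then $\AC_{n,m}$ is trivially true. If $m<n$, it is equivalent to $\AC_n$.
\item For $-1\le m<\infty$, the $m$-connected axiom of choice is equivalent to $\AC_\infty$.
\item For finite $n$, the axiom $\AC_n$ does not imply $\AC_{n+1}$, and all of these axioms together do not imply $\AC_\infty$. This remains so if we assume Whitehead's principle.
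\end{enumerate}
For instance, it is consistent with the ordinary axiom of choice that a sequence of types, each merely equal to the circle, has an empty product.
The sum of these types is then a 1-type onto which no set surjects.

Our method comes from the work of Ahrens, Kapulkin, and Shulman on the Rezk completion~\cite{aks}.
They observed that in a univalent category, an object specified up to unique isomorphism is specified uniquely, so that no choice is needed to obtain it.
They also showed how to make any precategory univalent, by passing to the presheaves that are merely representable.
We use these two ideas to measure how much choice is needed when an object is \emph{not} unique.
A well-ordered group has no nontrivial automorphisms, and by the first idea this lets us find a pointed copy of an unpointed Eilenberg--Mac Lane space using choice for sets only.
By a version of the second, the copies of such a space form an Eilenberg--Mac Lane space one dimension higher.
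The only obstruction to identifying the copies with the originals is therefore a cohomology class.

The outcome is that $\AC_n$ holds exactly when sets have no cohomology in degrees $1$ through $n+1$.
For $n=0$ this is a type-theoretic form of a theorem of Blass~\cite{blass}, and for $n=1$ the obstruction is the one familiar from Giraud's theory of gerbes~\cite{giraud}.
The cohomological condition does not mention $m$, and the first two items above follow from it.

For the third item we turn to the semantic counterpart of the Rezk completion, which is the stack completion.
We imitate Cohen forcing, but our conditions are finite sequences of points on a sphere, and so they form an $\infty$-category.
If the sphere is highly connected, types of low dimension do not notice the forcing, and they keep the choice principles they had before.
On the other hand, each term of the generic sequence is merely equal to the base point, while the whole sequence is not merely constant.

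The resulting $\infty$-toposes are of a known kind: they are associated to pro-spaces, as in~\cite{hoyois:galois}.
They are higher analogues of Fraenkel's permutation model with countably many pairs, and of the example built from $\prod\Z/2$ by Morel and Voevodsky~\cite[Example 2.1.30]{mv}.
Homotopical forms of countable and dependent choice in $\infty$-toposes have been studied by Anel and Barton~\cite{ab} in connection with Postnikov towers.
We know of no earlier proof that any two of the axioms $\AC_0,\AC_1,\dots,\AC_\infty$ are inequivalent.

The same models settle another question.
A type is \emph{acyclic} if its suspension is contractible, and the \emph{plus principle} of Buchholtz, de Jong, and Rijke~\cite{bdjr} says that simply connected acyclic types are contractible.
This follows from Whitehead's principle.
Whether it holds in every $\infty$-topos is a question going back to Hoyois~\cite{hoyois:plus}, and it is left open in~\cite{bdjr}, as is its provability in UF.
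We use the generic sequence to construct a counterexample.

\begin{rmk}
  The symbol $\AC_\infty$ is sometimes used for the provable statement that products distribute over sums.
  Here it always means $\AC_{\infty,-1}$.
  Also, $\AC_{n,m}$ need not be a mere proposition, so when we call two axioms equivalent we mean only that each implies the other.
\end{rmk}

\subsection*{Outline of the paper}

We collect the background we need in \S\ref{sec:background}.
In \S\S\ref{sec:choice}--\ref{sec:strict} we work inside UF: we prove the implications between the axioms and relate them to strict categories.
The rest of the paper takes place in classical mathematics.
We construct the models in \S\ref{sec:stacks}, use them to separate the axioms in \S\ref{sec:independence}, and treat the plus principle in \S\ref{sec:acyclic}.

\section{Review of univalent foundations}
\label{sec:background}

By UF we mean Martin-L\"of type theory with a hierarchy of univalent universes, natural numbers, pushouts, and truncations, used informally as in~\cite{HoTTbook}.
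We require the universes to be closed under pushouts and truncations up to equivalence.
We fix a universe $\U$, and the sets, groups, and families in our axioms are taken from $\U$.
Each implication will be proved for this fixed universe.

We write $\trunc nA$ for the $n$-truncation of $A$, with unit $a\mapsto|a|$, and $\brck A$ for $\trunc{-1}A$.
The word \emph{merely} signals the latter.
By convention every type is an $\infty$-type and $\trunc\infty A\defeq A$.
For finite $n$, a type is \emph{$n$-connected} if its $n$-truncation is contractible.
\emph{Whitehead's principle} says that a type which is $n$-connected for all finite $n$ is contractible.

We use the following facts from~\cite[Chapter 7]{HoTTbook}, for finite $n$.
\begin{enumerate}[label=(T\arabic*)]
\item The type $|a|=|b|$ of identifications in $\trunc{n+1}A$ is equivalent to $\trunc n{a=b}$.
  Hence, for $n\ge-1$, a type is $(n+1)$-connected just when it is merely inhabited and its identity types are $n$-connected.\label{t:paths}
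\item The fibers of $A\to\trunc nA$ are $n$-connected.\label{t:fibers}
\item The type of $n$-types in $\U$ is an $(n+1)$-type.\label{t:universe}
\item If $A$ is $(n+1)$-connected and $P$ is a family of $n$-types over $A$, then for any $a:A$ the evaluation map $(\prd{x:A}P_x)\to P_a$ is an equivalence.\label{t:eval}
\end{enumerate}

For an abelian group $A$ and $n\ge1$, the \emph{Eilenberg--Mac Lane space} $K(A,n)$ is a pointed $(n-1)$-connected $n$-type with $n$th homotopy group $A$, and $\Omega K(A,n+1)\simeq K(A,n)$; see~\cite{lf}.
Such types are classified by a theorem of Buchholtz, van Doorn, and Rijke.

\begin{thm}[\cite{bvdr}]\label{thm:em}
  In any universe, $\pi_n$ is an equivalence from the type of pointed $(n-1)$-connected $n$-types to the type of groups if $n=1$, and to the type of abelian groups if $n\ge2$.
\end{thm}

In particular, an isomorphism between the $n$th homotopy groups of two such types determines a pointed equivalence between them.

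Finally, we recall some terminology from~\cite{aks}.
A \emph{precategory} has a type of objects and sets of morphisms.
It is a \emph{category} if the canonical map from identifications of objects to isomorphisms is an equivalence, and a \emph{strict category} if its objects form a set.
A \emph{weak equivalence} is a fully faithful functor such that each object of the codomain is merely isomorphic to one in the image.
Every precategory $C$ has a weak equivalence to a category, unique up to equivalence, called its \emph{Rezk completion}.
It can be constructed as the category of presheaves on $C$ that are merely representable~\cite[Theorems 8.4 and 8.5]{aks}.

\section{Axioms of choice}
\label{sec:choice}

It is convenient to give the connected axioms a second index as well.

\begin{defn}
  Let $-1\le n,m\le\infty$.
  \begin{enumerate}
  \item The \textbf{axiom of choice} $\AC_{n,m}$ is the type of operations assigning to each set $X$ and family of $n$-types $Y:X\to\U$ a function
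    $(\prd{x}\trunc m{Y_x})\to\trunc m{\prd{x}Y_x}$.
    We put $\AC_n\defeq\AC_{n,-1}$.
  \item For finite $m$, the \textbf{connected axiom of choice} $\Conn_{n,m}$ says that for each set $X$ and family of $m$-connected $n$-types $Y:X\to\U$, the type $\prd xY_x$ is $m$-connected.
  \end{enumerate}
\end{defn}

Thus $\Conn_{\infty,m}$ is the $m$-connected axiom of the introduction, and $\Conn_{n,-1}$ is a restatement of $\AC_n$.
All these axioms become weaker when $n$ decreases.

\begin{lem}\label{lem:trivial}
  If $m\ge n$, then $\AC_{n,m}$ holds, and so does $\Conn_{n,m}$ when $m$ is finite.
\end{lem}
\begin{proof}
  An $n$-type is its own $m$-truncation.
  In particular, it is contractible if it is $m$-connected.
\end{proof}

The next lemma is the known direction; its first half is essentially~\cite[Exercise 7.10(i)]{HoTTbook}.

\begin{lem}\label{lem:easy}
  For finite $m$, the axiom $\AC_n$ implies $\Conn_{n,m}$, and $\Conn_{n,m}$ implies $\AC_{n,m}$.
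\end{lem}
\begin{proof}
  We prove the first claim by induction on $m$, the case $m=-1$ being the hypothesis.
  Let the $Y_x$ be $(m+1)$-connected $n$-types.
  Their product is merely inhabited by $\AC_n$.
  For $f,g$ in the product, $f=g$ is equivalent to $\prd x(f_x=g_x)$, a product of $m$-connected $n$-types, which is $m$-connected by induction.
  Now apply~\ref{t:paths}.

  For the second claim we may assume $m<n$.
  Given $s:\prd x\trunc m{Y_x}$, let $Y'_x$ be the fiber of $Y_x\to\trunc m{Y_x}$ over $s_x$.
  It is an $n$-type, and it is $m$-connected by~\ref{t:fibers}.
  Hence $\trunc m{\prd xY'_x}$ is contractible, and we take the image of its center in $\trunc m{\prd xY_x}$.
\end{proof}

Since $\AC_\infty$ holds in the simplicial model~\cite{kl}, it follows that all the axioms $\AC_{n,m}$ are jointly consistent with univalence.
The difficulty is in the converse of Lemma~\ref{lem:easy}.
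When $m$ is large, the hypothesis of $\AC_{n,m}$ seems to supply all the low-dimensional choices in advance.

\section{Torsors and cohomology}
\label{sec:cohomology}

We will recover those choices from the vanishing of cohomology.

\begin{defn}
  For a set $X$, a family $A$ of abelian groups over $X$, and $j\ge1$, the \textbf{cohomology} of $X$ with coefficients in $A$ is
  \[ H^j(X;A)\defeq\Big\Vert\prd{x:X}K(A_x,j)\Big\Vert_0. \]
  For $0\le n<\infty$, the \textbf{vanishing axiom} $\Van_n$ says that $H^j(X;A)$ is contractible for all such $X$ and $A$ and all $1\le j\le n+1$.
\end{defn}

The axiom $\AC_{n,m}$ imposes no equations on the functions it provides.
However, it provides them for all families at once, and we can exploit this by applying it to families of identity types.

\begin{lem}\label{lem:vanish}
  For $0\le n<\infty$, the axiom $\AC_{n,n-1}$ implies $\Van_n$.
\end{lem}
\begin{proof}
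  Let $P\defeq\prd xK(A_x,n+1)$, with base point $o$.
  For any $f:P$, the types $o_x=f_x$ are $(n-1)$-connected $n$-types, so we have an element of $\prd x\trunc{n-1}{o_x=f_x}$.
  The axiom and function extensionality turn it into an element of $\trunc{n-1}{o=f}$.
  By~\ref{t:paths}, we have thus constructed an element of $\prd{f:P}(|o|=|f|)$, where the identifications are in $\trunc nP$.
  By induction on the truncation, $\trunc nP$ is contractible.

  It follows that $\Omega^iP\simeq\prd xK(A_x,n+1-i)$ is $(n-i)$-connected, and hence $0$-connected, for $0\le i\le n$.
\end{proof}

In degree one, cohomology classes are described by the Rezk completion.

\begin{eg}\label{eg:torsors}
  Regard an abelian group $A$ as a precategory with one object.
  A presheaf on it is an $A$-set, and it is merely representable just when it is a \emph{torsor}, that is, merely inhabited with a free and transitive action.
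  So the torsors are the objects of the Rezk completion of $A$.
  They form a connected 1-type, pointed by the representable presheaf, with fundamental group $A$.
  By Theorem~\ref{thm:em}, this pointed type is equivalent to $K(A,1)$.

  Consequently, if $H^1(X;A)$ is contractible, then any family of $A_x$-torsors $T_x$ is merely equal to the family of representable ones, and so $\prd xT_x$ is merely inhabited.
\end{eg}

The following result is due to Blass~\cite{blass} in classical set theory.
Since we do not assume excluded middle, we first derive it by a variant of Diaconescu's argument~\cite{diaconescu}.

\begin{lem}\label{lem:blass}
  $\Van_0$ implies excluded middle and $\AC_0$.
\end{lem}
\begin{proof}
  For a set $S$, let $\Z[S]$ be the free abelian group on $S$, and let $\epsilon:\Z[S]\to\Z$ send each generator to $1$.
  Call $t:\Z[S]$ a \emph{weighting} of $S$ if $\epsilon(t)=1$.
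  If $S$ is merely inhabited, its weightings form a torsor for $\ker\epsilon$.
  By Example~\ref{eg:torsors}, therefore, any set-indexed family of merely inhabited sets merely has a family of weightings.
  Both our goals are mere propositions, so we may assume such weightings given whenever we need them.

  Let $Q$ be a mere proposition, and let $X$ be the quotient of $\{0,1\}$ in which $[0]=[1]$ just when $Q$ holds.
  Take weightings $t_x$ of the fibers of $\{0,1\}\to X$, and let $w(x):\Z$ be the coefficient of $0$ in the image of $t_x$ in $\Z[\{0,1\}]$.
  Equality of integers is decidable.
  If $w([0])\ne w([1])$, then $\neg Q$.
  Otherwise $w([0])\ne1$ or $w([1])\ne0$.
  In the first case, any finite formal sum representing $t_{[0]}$ has a term lying over $1$.
  In the second, any such sum representing $t_{[1]}$ has a term lying over $0$.
  Either way $[0]=[1]$, so $Q$ holds.
  This proves excluded middle.

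  We may now identify subsets of $S$ with functions $S\to\{0,1\}$, and weightings with finitely supported functions $S\to\Z$ of sum $1$.
  Let $Y$ be a family of merely inhabited sets over a set $X$.
  Take a weighting of $S$ for each pair $(x,S)$ with $x:X$ and $S$ a nonempty subset of $Y_x$, and let $S'\subseteq S$ be the subset on which this weighting attains its maximum.
  The maximum is positive, so $S'$ is finite and nonempty.
  If $S'=S$, then the cardinality of $S$ divides $1$.
  Hence the sequence $Y_x\supseteq Y_x'\supseteq Y_x''\supseteq\cdots$ is eventually constant at a singleton.
  The unique element of its intersection, as a function of $x$, is an element of $\prd xY_x$.
\end{proof}

Given excluded middle and $\AC_0$, every set in $\U$ merely has a well-ordering (cf.~\cite[\S10.4]{HoTTbook}).
Indeed, Zermelo's proof uses only iterated power sets, and these lie in $\U$ by excluded middle.
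We write $\WO(S)$ for the set of well-orderings of $S$.

In higher degrees we need a replacement for the type of torsors.
We again collect all the objects that are merely the same as a given one, but now we remember a truncation of the identification.
Deloopings of this kind are studied in~\cite{bcfr}.

\begin{defn}
  Let $1\le n<\infty$ and let $Y:\U$ be an $n$-type.
  The type of \textbf{copies} of $Y$ is
  \[ D(Y)\defeq\sm{Z:\U}\trunc{n-1}{Y\simeq Z}, \]
  with base point $(Y,|\id|)$.
\end{defn}

\begin{lem}\label{lem:copies}
  From $Y$ we can construct an abelian group $A(Y)$ in $\U$ and a pointed equivalence $D(Y)\simeq K(A(Y),n+1)$.
\end{lem}
\begin{proof}
  By univalence and~\ref{t:paths}, $D(Y)$ is equivalent to the fiber of $\U\to\trunc n\U$ over $|Y|$, so it is $n$-connected by~\ref{t:fibers}.
  Each $Z$ occurring in it is an $n$-type, so it is an $(n+1)$-type by~\ref{t:universe}.
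  Its loop space is equivalent to $\sm{f:Y\simeq Y}(|f|=|\id|)$, which lies in $\U$.
  Let $A(Y)$ be the $n$th homotopy group of the latter type.
  It is isomorphic to $\pi_{n+1}D(Y)$, and hence abelian.
  Now apply Theorem~\ref{thm:em} in the next universe.
\end{proof}

\begin{lem}\label{lem:rigid}
  For $1\le n<\infty$, let $\mathcal W_n$ be the type of triples $(Z,z,<)$, where $Z:\U$ is an $(n-1)$-connected $n$-type, $z:Z$, and $<$ is a well-ordering of $\pi_n(Z,z)$.
  Then $\mathcal W_n$ is a set.
\end{lem}
\begin{proof}
  By Theorem~\ref{thm:em}, $\mathcal W_n$ is equivalent to the type of groups (abelian if $n\ge2$) equipped with a well-ordering of their underlying set.
  By univalence, identifications between these are order-preserving group isomorphisms.
  But there is at most one isomorphism between two well-ordered sets.
\end{proof}

We can now prove the main result of this section.
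As in~\cite[Theorem 8.4]{aks}, the crucial step is to extract an actual \emph{object} from truncated data, which we can do because it is determined up to unique isomorphism.

\begin{thm}\label{thm:cohomology}
  For $0\le n<\infty$, the axioms $\AC_n$ and $\Van_n$ are equivalent.
\end{thm}
\begin{proof}
  By Lemmas~\ref{lem:easy} and~\ref{lem:vanish}, $\AC_n$ implies $\Van_n$.
  We prove the converse by induction, the case $n=0$ being Lemma~\ref{lem:blass}.
  So assume $\Van_n$ with $n\ge1$.
  Then we have excluded middle, $\AC_0$, and $\AC_{n-1}$.
  Let $Y$ be a family of merely inhabited $n$-types over a set $X$.
  Our goal $\brck{\prd xY_x}$ is a mere proposition, so each time we apply one of our axioms we may discard the outer truncation in its conclusion.

  First apply $\AC_{n-1}$ to obtain $s:\prd x\trunc{n-1}{Y_x}$.
  Replacing $Y_x$ by the fiber over $s_x$, we may assume that each $Y_x$ is $(n-1)$-connected.

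  Next we find pointed copies of the $Y_x$.
  Consider the merely inhabited sets
  \[ R_x\defeq\Big\Vert\sm{y:Y_x}\WO(\pi_n(Y_x,y))\Big\Vert_0. \]
  Since $\mathcal W_n$ is a set by Lemma~\ref{lem:rigid}, the function $(y,<)\mapsto(Y_x,y,<)$ factors through a function $\rho_x:R_x\to\mathcal W_n$.
  By induction on the truncation, the underlying type of each $\rho_x(r)$ is merely equivalent to $Y_x$.
  Use $\AC_0$ to choose $r:\prd xR_x$, and let $(Z_x,z_x)$ be the pointed type underlying $\rho_x(r_x)$.
  The $(n-1)$-types $\trunc{n-1}{Y_x\simeq Z_x}$ are merely inhabited, so $\AC_{n-1}$ gives an element $e_x$ of each.

  We now have two elements of $\prd xD(Y_x)$, namely
  \[ x\mapsto(Y_x,|\id|)\qquad\text{and}\qquad x\mapsto(Z_x,e_x). \]
  By Lemma~\ref{lem:copies} this product is equivalent to $\prd xK(A(Y_x),n+1)$, which is connected by $\Van_n$.
  Hence the two elements are merely equal, and so we merely have $\prd x(Y_x=Z_x)$.
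  Transporting the points $z_x$ back along these identifications gives an element of $\prd xY_x$.
\end{proof}

\begin{thm}\label{thm:collapse}
  If $-1\le m<n\le\infty$, then $\AC_{n,m}$, $\Conn_{n,m}$, and $\AC_n$ are equivalent.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:easy}, it suffices to derive $\AC_n$ from $\AC_{n,m}$.
  Since $m+1\le n$, we have $\AC_{m+1,m}$.
  This gives $\Van_{m+1}$ by Lemma~\ref{lem:vanish}, then $\AC_{m+1}$ by Theorem~\ref{thm:cohomology}, and in particular $\AC_m$.

  Now let $Y$ be a set-indexed family of merely inhabited $n$-types.
  By $\AC_m$, the type $\prd x\trunc m{Y_x}$ is merely inhabited.
  By $\AC_{n,m}$, so is $\trunc m{\prd xY_x}$, and therefore so is $\prd xY_x$.
\end{proof}

\begin{cor}\label{cor:connected}
  For each $-1\le m<\infty$, the $m$-connected axiom of choice is equivalent to $\AC_\infty$.\qed
\end{cor}

\section{Strict categories}
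\label{sec:strict}

Before separating the axioms $\AC_n$, we recall what the difference between them amounts to.
The results of this section are folklore; compare~\cite[Exercise 7.9]{HoTTbook}.

\begin{defn}
  A type $A$ is \textbf{covered by a set} if there merely exist a set $S$ and a function $S\to A$ with merely inhabited fibers.
  We say that \textbf{sets cover} if this holds for every $A$.
\end{defn}

\begin{lem}\label{lem:cover}
  For $0\le n\le\infty$, the axiom $\AC_n$ holds if and only if $\AC_0$ holds and every $n$-type is covered by a set.
\end{lem}
\begin{proof}
  If $A$ is an $n$-type, $\AC_n$ merely gives a section of $A\to\trunc0A$, and any such section is surjective by~\ref{t:paths}.
  Conversely, let $Y$ be a family of merely inhabited $n$-types over a set $X$, and let $S\to\sm xY_x$ be a surjection from a set.
  By $\AC_0$, the surjection $S\to X$ merely has a section, and this yields an element of $\prd xY_x$.
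\end{proof}

\begin{cor}\label{cor:strict}
  $\AC_1$ holds if and only if $\AC_0$ holds and every category is merely the Rezk completion of a strict category.
\end{cor}
\begin{proof}
  The objects of a category $C$ form a 1-type $C_0$, and every 1-type arises in this way, from the groupoid of its identifications.
  So it suffices to show that $C$ merely receives a weak equivalence from a strict category just when $C_0$ is covered by a set.
  A weak equivalence into $C$ is surjective on objects, since isomorphic objects of $C$ are equal.
  Conversely, a surjection $p:S\to C_0$ becomes a weak equivalence if we define $\hom(s,t)\defeq\hom_C(ps,pt)$.
\end{proof}

\section{The stack completion}
\label{sec:stacks}

From now on we work in ZFC with infinitely many inaccessible cardinals, and we use the language of $\infty$-categories~\cite{htt}.
For a family of spaces $F$ over a space $B$, we write $\prd{b\in B}F(b)$ for its limit, the space of sections.

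Fix a sequence $d=(d_0,d_1,\dots)$ of positive integers.
Let $S_i$ be the pointed sphere of dimension $d_i$, and for $k\le l$ let
\[ B_{k,l}\defeq S_k\times\dots\times S_{l-1}. \]
Each $B_{k,l}$ is a connected finite complex, and $B_{k,k}$ is a point.

\begin{defn}
  A \textbf{condition} of length $k$ is a point $b\in B_{0,k}$.
  The $\infty$-category $\D$ of conditions is the Grothendieck construction of the tower of projections $\cdots\to B_{0,2}\to B_{0,1}\to B_{0,0}$.
  A \textbf{prestack} is a presheaf of spaces on $\D$.
\end{defn}

Thus, if $b$ has length $k$, a morphism $b'\to b$ exists only if $b'$ has length at least $k$, and it is then a path from the first $k$ terms of $b'$ to $b$.
The empty condition $\varnothing$ is terminal.
For $c\in B_{k,l}$ we write $bc$ for the concatenation, so that a prestack $F$ has restriction maps $F(b)\to F(bc)$.
The slice $\D/b$ is the $\infty$-category of conditions for the sequence $(d_k,d_{k+1},\dots)$.

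\begin{defn}
  A prestack $F$ is a \textbf{stack} if for each $k$ and each condition $b$ of length $k$, the map
  \[ F(b)\to\prd{c\in S_k}F(bc) \]
  is an equivalence.
  We write $\E_d$ for the $\infty$-category of stacks.
\end{defn}

\begin{lem}\label{lem:completion}
  $\E_d$ is an $\infty$-topos, and it is closed under limits and filtered colimits of prestacks.
  Its inclusion into prestacks has a left exact left adjoint $L$, given at a condition $b$ of length $k$ by
  \[ LF(b)\simeq\colim_{l\ge k}\;\prd{c\in B_{k,l}}F(bc). \]
\end{lem}
\begin{proof}
  Since $B_{k,l}$ is connected, all objects of $\D/b$ of length $l$ are equivalent.
  Hence the nonempty sieves on $b$ are the sieves $R_l$, for $l\ge k$, consisting of all objects of length at least $l$.
  The pullback of a nonempty sieve is therefore nonempty, and it follows that the nonempty sieves form a Grothendieck topology.

  The objects of length exactly $l$ form a full subcategory $B_{k,l}\subseteq R_l$.
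  Its inclusion has a left adjoint, which shortens a condition, and so it is cofinal.
  Thus the limit of a prestack $F$ over $R_l$ is $\prd{c\in B_{k,l}}F(bc)$.
  By induction on $l-k$, the sheaves for our topology are exactly the stacks.
  So $\E_d$ is an $\infty$-topos and $L$ exists and is left exact~\cite[\S6.2.2]{htt}.

  The displayed colimit is the value at $b$ of the prestack $F^\dagger$ of~\cite[\S6.2.2]{htt}, namely the colimit over covering sieves $R$ of the limit of $F$ over $R$.
  It is shown there that $L$ inverts the map $F\to F^\dagger$.
  Now $S_k$ is a finite complex, so limits over $S_k$ commute with filtered colimits.
  This shows both that $F^\dagger$ is already a stack, whence $LF\simeq F^\dagger$, and that filtered colimits of stacks are stacks.
\end{proof}

We call $LF$ the \textbf{stack completion} of $F$.

\begin{cor}\label{cor:epi}
  A map of stacks $Y\to X$ is an effective epimorphism if and only if, for each $b$ and each $x\in X(b)$, the restrictions of $x$ to all sufficiently long conditions $bc$ lift to $Y(bc)$ up to homotopy.
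\end{cor}
\begin{proof}
  Let $I\subseteq X$ be the image of the map in prestacks.
  Its image in stacks is $LI$, and by Lemma~\ref{lem:completion} the stated condition says that $LI$ is all of $X$.
\end{proof}

\begin{eg}\label{eg:constant}
  For a space $Z$, let $\const Z$ be the stack completion of the constant prestack at $Z$.
  If $b$ has length $k$, then
  \[ \const Z(b)\simeq\colim_{l\ge k}\;\mathrm{Map}(B_{k,l},Z), \]
  and restriction to $bc$ substitutes $c$ for the first variables.
  The functor $Z\mapsto\const Z$ preserves colimits and finite limits, and hence also truncations.
  We use the same name for a map of spaces and for the induced map of stacks.
\end{eg}

\begin{defn}
  The \textbf{generic point} $g_i:1\to\const{S_i}$ is the element of $\const{S_i}(\varnothing)$ represented by the projection $B_{0,i+1}\to S_i$.
\end{defn}

Note that the restriction of $g_i$ to a condition of length $k\le i$ is still represented by a projection, namely $B_{k,i+1}\to S_i$.

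\section{Independence}
\label{sec:independence}

We pass from $\infty$-toposes to type theory by a theorem of Shulman.

\begin{thm}[\cite{shulman}]\label{thm:semantics}
  Every Grothendieck $\infty$-topos is presented by a model category that interprets Martin-L\"of type theory with natural numbers, pushouts, and truncations, and with a univalent universe for each sufficiently large inaccessible cardinal.
\end{thm}

The universe for $\kappa$ classifies the relatively $\kappa$-compact maps, so it is closed under pushouts and truncations up to equivalence, and we have a model of UF.
In this model, a type in context $\Gamma$ is a map into $\Gamma$.
It is an $n$-type when the map is $n$-truncated, and merely inhabited when the map is an effective epimorphism.
Dependent products along $p$ are given by the right adjoint $p_*$ of pullback.
The type $\N$ is the coproduct of countably many copies of $1$, so a family over $\N$ is a sequence of objects, and its dependent product is their product.
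Our counterexamples will be built from countable spaces by finite limits and countable colimits, and we may take them to lie in the lowest universe.

\begin{lem}\label{lem:holds}
  Let $0\le n<\infty$, and suppose $d_i\ge n+2$ for all $i\ge k_0$.
  In $\E_d$, let $p:X\to\Gamma$ be $0$-truncated and let $Y\to X$ be an $n$-truncated effective epimorphism.
  Then $p_*Y\to\Gamma$ is an effective epimorphism.
\end{lem}
\begin{proof}
  By Corollary~\ref{cor:epi}, it suffices to lift each $\gamma\in\Gamma(b)$ to $p_*Y$, where $b$ has length $k\ge k_0$.
  Regard $\gamma$ as a map from the representable prestack $\y b$.
  The pullbacks $X'\defeq X\times_\Gamma\y b$ and $Y'\defeq Y\times_\Gamma\y b$ can be viewed as presheaves on $\D/b$.
  Their values at $c$ are the fibers of $X(bc)$ and $Y(bc)$ over the restriction of $\gamma$.
  Thus $X'$ takes values in sets and $Y'$ in $n$-types.
  Both satisfy the stack condition, because fibers commute with limits.

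  For $c\in B_{k,l}$ and $e_0\in S_l$, the restriction map of $Y'$ factors as
  \[ Y'(c)\xrightarrow{\;\simeq\;}\prd{e\in S_l}Y'(ce)\longrightarrow Y'(ce_0). \]
  Since $S_l$ is $(n+1)$-connected, the second map is an equivalence by~\ref{t:eval}, applied to spaces.
  So all restriction maps of $Y'$ are equivalences, and the same argument applies to $X'$.
  As $\D/b$ has a terminal object, $Y'\to X'$ is therefore the map of constant presheaves induced by a map of spaces $Y_0\to X_0$, with $X_0$ a set.
  By Corollary~\ref{cor:epi}, each element of $X_0$ lifts after some restriction, so $Y_0\to X_0$ is surjective on components.

  By the axiom of choice in the metatheory, $Y_0\to X_0$ has a section.
  This gives a map $X\times_\Gamma\y b\to Y$ over $X$.
  Applying the left exact functor $L$, we obtain a map $X\times_\Gamma L\y b\to Y$ over $X$, which by adjunction is a lift of $\gamma$ to $p_*Y$.
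\end{proof}

One dimension higher, the generic points become visible.

\begin{lem}\label{lem:fails}
  Let $u_i:S_i\to\trunc{d_i}{S_i}\simeq K(\Z,d_i)$ be the truncation map, and let $G_i$ be the stack of paths from $u_i(g_i)$ to the base point in $\const{K(\Z,d_i)}$.
  Then $G_i$ is $(d_i-1)$-truncated and $G_i\to1$ is an effective epimorphism, but $\prod_iG_i$ is initial.
\end{lem}
\begin{proof}
  The first two claims hold because $\const{K(\Z,d_i)}$ is $d_i$-truncated and connected.
  Let $b$ have length $k$, and take any $i\ge k$.
  By Example~\ref{eg:constant}, a point of $G_i(b)$ would give, for some $l>i$, a nullhomotopy of the composite
  \[ B_{k,l}\to S_i\xrightarrow{u_i}K(\Z,d_i). \]
  This is impossible, since the projection has a section and $u_i$ is not nullhomotopic.
  Thus $\prod_iG_i$ is empty at every condition.
\end{proof}

\begin{thm}\label{thm:models}
  Each of the following holds in some nontrivial model of UF satisfying Whitehead's principle.
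  \begin{enumerate}
  \item For a given $-1\le n<\infty$, the axiom $\AC_n$ holds in every universe, and there is a sequence of merely inhabited $(n+1)$-types whose product is empty.\label{item:finite}
  \item The statement ``$\AC_n$ for all $n:\N$'' holds in every universe, and there is a sequence of merely inhabited types whose product is empty.\label{item:infinite}
  \end{enumerate}
\end{thm}
\begin{proof}
  Take $d_i\defeq n+2$ for~(\ref{item:finite}) and $d_i\defeq i+2$ for~(\ref{item:infinite}).
  We first verify everything but Whitehead's principle in $\E_d$.
  The axiom $\AC_{-1}$ is provable.
  For $n\ge0$, let $\Gamma$ be the context consisting of a set $X$, a family of $n$-types $Y$ over it, and an element of $\prd x\brck{Y_x}$, in any universe.
  Then $\AC_n$ says that $\prd xY_x$ is merely inhabited in context $\Gamma$, which is Lemma~\ref{lem:holds}.
  In case~(\ref{item:infinite}) this applies to each $n$, and the quantified statement follows because $\N$ is a coproduct of copies of $1$.
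  In both cases, Lemma~\ref{lem:fails} provides the required sequence.

  Now let $\E_d^\wedge\subseteq\E_d$ be the full subcategory of hypercomplete objects~\cite[\S6.5.2]{htt}.
  It is an $\infty$-topos in which every $\infty$-connected map is an equivalence, so it satisfies Whitehead's principle.
  Being a left exact localization of $\E_d$, it is closed under limits and dependent products.
  It also contains the domain of any truncated map whose codomain it contains.
  In particular it is closed under subobjects, so a map in $\E_d^\wedge$ is an effective epimorphism there just when it is one in $\E_d$.
  Hence Lemma~\ref{lem:holds} remains true in $\E_d^\wedge$.
  So does Lemma~\ref{lem:fails}, since the $G_i$ and the initial object are truncated.
\end{proof}

\begin{eg}\label{eg:circles}
  Take $n=0$, so that the ordinary axiom of choice holds and we have a generic sequence $g:\N\to S^2$.
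  By~\ref{t:paths}, $G_i$ is $\trunc1{g_i=\base}$, which is merely equivalent to $\trunc1{\Omega S^2}\simeq S^1$.
  Thus we have a sequence of mere circles with empty product.
  By the proof of Lemma~\ref{lem:cover}, the 1-type $\sm{i:\N}G_i$ is not covered by a set from any universe.
  By the proof of Corollary~\ref{cor:strict}, its groupoid of identifications is not the Rezk completion of any strict category.
  Yet this groupoid has only countably many isomorphism classes, and all its automorphism groups are infinite cyclic.
\end{eg}

\begin{eg}
  In the model for~(\ref{item:finite}), the function $i\mapsto u_i(g_i)$ represents a nonzero element of $H^{n+2}(\N;\Z)$.
  So none of the axioms $\AC_n$ with $n$ finite suffices to prove that ordinary cohomology takes countable sums to products.
\end{eg}

We can now list all the implications.
Define the \textbf{strength} of a pair $(n,m)$ to be $n$ if $m<n$, and $-1$ otherwise.

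\begin{thm}\label{thm:main}
  Let $-1\le n,m,n',m'\le\infty$.
  Then UF proves that $\AC_{n,m}$ implies $\AC_{n',m'}$ if and only if the strength of $(n',m')$ is at most that of $(n,m)$.
  The same holds if we add Whitehead's principle to UF, or replace either axiom by the connected axiom with the same indices (when its second index is finite).
\end{thm}
\begin{proof}
  Let $s$ and $s'$ be the strengths of $(n,m)$ and $(n',m')$.
  By Lemma~\ref{lem:trivial} and Theorem~\ref{thm:collapse}, the axioms in question are equivalent to $\AC_s$ and $\AC_{s'}$.
  If $s'\le s$, the implication is immediate.
  If $s<s'$, then $s$ is finite, and Theorem~\ref{thm:models} gives a model of Whitehead's principle and $\AC_s$ in which $\AC_{s+1}$, and hence $\AC_{s'}$, is false.
\end{proof}

\section{Acyclic types}
\label{sec:acyclic}

In this section we return to $\E_d$ itself, for an arbitrary sequence $d$, and refute the plus principle.
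A classical way to build an acyclic space is to form a telescope of wedges of circles, sending each circle to a commutator at the next stage; see for instance~\cite{bc}.
With higher spheres this breaks down, because the commutator of two spheres has a larger dimension than either.
The generic points repair this: we can hold one argument of the commutator fixed at a generic point, without the commutator becoming trivial.

We need some classical facts, for which see~\cite[Chapters VII and X]{whitehead}.
For pointed maps $\alpha:S^p\to\Omega W$ and $\beta:S^q\to\Omega W$ with $p,q\ge1$, the commutator $(x,y)\mapsto[\alpha(x),\beta(y)]$ factors up to homotopy through the \emph{Samelson product} $\langle\alpha,\beta\rangle:S^p\wedge S^q\to\Omega W$.
\begin{enumerate}[label=(S\arabic*)]
\item The adjoint $\Sigma(S^p\wedge S^q)\to W$ of $\langle\alpha,\beta\rangle$ is, up to sign, a Whitehead product. Its suspension is nullhomotopic.\label{s:null}
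\item If $\alpha$ and $\beta$ have Hurewicz images $a$ and $b$ in the Pontryagin algebra $H_*(\Omega W;\mathbb F_2)$, then $\langle\alpha,\beta\rangle$ has Hurewicz image $ab+ba$.\label{s:hurewicz}
\item If $W$ is a finite wedge of suspensions $\Sigma S_j$, then $H_*(\Omega W;\mathbb F_2)$ is the free associative algebra on the Hurewicz images of the canonical maps $\sigma_j:S_j\to\Omega W$.\label{s:free}
\end{enumerate}

For $r\ge0$, define spaces
\[ W_r\defeq\bigvee_{j<2^r}\Sigma S_j\qquad\text{and}\qquad C_r\defeq B_{2^r,2^{r+1}}. \]
When $r$ is understood and $j<2^r$, we write $j'$ for $j+2^r$, so that a point $c\in C_r$ has coordinates $c_{j'}\in S_{j'}$.
Let $\varphi_r(c):W_r\to W_{r+1}$ be the pointed map whose restriction to $\Sigma S_j$ is adjoint to
\[ S_j\to\Omega W_{r+1},\qquad x\mapsto\langle\sigma_j,\sigma_{j'}\rangle(x\wedge c_{j'}). \]
These maps form a family $\varphi_r:C_r\times W_r\to W_{r+1}$.
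Passing to constant stacks and substituting the generic points $g_{j'}$ for the coordinates $c_{j'}$, we obtain pointed maps $\varphi_r(g):\const{W_r}\to\const{W_{r+1}}$.

\begin{defn}
  The \textbf{generic telescope} $T$ is the colimit in $\E_d$ of
  \[ \const{W_0}\xrightarrow{\varphi_0(g)}\const{W_1}\xrightarrow{\varphi_1(g)}\const{W_2}\longrightarrow\cdots. \]
\end{defn}

\begin{lem}\label{lem:acyclic}
  $T$ is simply connected, and $\Sigma T$ is contractible.
\end{lem}
\begin{proof}
  Each $W_r$ is a wedge of spheres of dimension at least $2$, so each $\const{W_r}$ is simply connected.
  Since $1$-truncation is a left adjoint, so is their sequential colimit $T$.

  On the summand $\Sigma S_j$, the map $\varphi_r(c)$ is a map $\Sigma S_j\to\Sigma(S_j\wedge S_{j'})$ depending on $c$, followed by a Whitehead product that does not depend on $c$.
  By~\ref{s:null}, the suspended family $C_r\times\Sigma W_r\to\Sigma W_{r+1}$ is therefore homotopic to a constant map.
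  The functor $Z\mapsto\const Z$ and pullback along $g$ both preserve colimits, so $\Sigma(\varphi_r(g))$ is obtained by substituting $g$ into this family.
  Hence it factors through $1$.
  Thus $\Sigma T$ is the colimit of a sequence having a cofinal subsequence of terminal objects, and so it is terminal.
\end{proof}

\begin{lem}\label{lem:nontrivial}
  $T$ is not contractible.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:completion}, loop objects and sequential colimits of stacks are computed pointwise.
  So Example~\ref{eg:constant} gives
  \[ \pi_0\big(\Omega T(\varnothing)\big)\cong\colim_r\;\colim_l\;\pi_0\,\mathrm{Map}(B_{0,l},\Omega W_r). \]
  We show that the element represented by $\omega_0\defeq\sigma_0:B_{0,1}\to\Omega W_0$ is nontrivial.
  Its image at stage $r$ is represented by the map $\omega_r:B_{0,2^r}\to\Omega W_r$ defined recursively by
  \[ \omega_{r+1}(bc)\defeq\Omega(\varphi_r(c))(\omega_r(b))\qquad(b\in B_{0,2^r},\ c\in C_r). \]
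  The projections $B_{0,l}\to B_{0,2^r}$ have sections, so it suffices to show that no $\omega_r$ is nullhomotopic.

  The map $\Omega(\varphi_r(c))$ preserves composites and inverses of loops.
  Up to a homotopy continuous in $x$ and $c$, it sends $\sigma_j(x)$ to $[\sigma_j(x),\sigma_{j'}(c_{j'})]$.
  By induction, then, $\omega_r$ is homotopic to the map sending $b$ to an iterated commutator whose entries are the loops $\sigma_j(b_j)$ for $j<2^r$, each occurring once.
  For example, $\omega_2$ is homotopic to
  \[ b\mapsto\big[[\sigma_0(b_0),\sigma_2(b_2)],[\sigma_1(b_1),\sigma_3(b_3)]\big]. \]
  Hence $\omega_r$ is homotopic to the collapse map from $B_{0,2^r}$ to the smash product of its factors, followed by the corresponding iterated Samelson product of the $\sigma_j$.

  The collapse map preserves the fundamental class modulo $2$.
  By~\ref{s:hurewicz} and~\ref{s:free}, $\omega_r$ therefore sends this class to an iterated bracket of distinct generators of a free associative algebra.
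  Such a bracket is nonzero, since the monomial listing its entries from left to right occurs in it with coefficient $1$.
  So $\omega_r$ is nonzero on homology in a positive degree.
\end{proof}

\begin{thm}\label{thm:plus}
  Every $\infty$-topos $\E_d$ contains a simply connected acyclic object that is not contractible.
  The plus principle is independent of UF, even in the presence of $\AC_n$ for all finite $n$.
\end{thm}
\begin{proof}
  The first claim is Lemmas~\ref{lem:acyclic} and~\ref{lem:nontrivial}.
  For $d_i\defeq i+2$, we saw in the proof of Theorem~\ref{thm:models} that $\E_d$ satisfies $\AC_n$ for all finite $n$, so these axioms do not prove the plus principle.
  Nor do they refute it, since it holds in the simplicial model by the theorems of Hurewicz and Whitehead.
\end{proof}

\section{Conclusions and further work}
\label{sec:conclusion}

We now have the following picture of the axioms of choice in Univalent Foundations.
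\begin{itemize}
\item The nontrivial axioms $\AC_{n,m}$, together with the connected axioms, form a single strictly increasing chain $\AC_0,\AC_1,\dots,\AC_\infty$.
\item The step from $\AC_{n-1}$ to $\AC_n$ is exactly the vanishing of $H^{n+1}$ on sets. The last member of the chain is stronger than all these vanishing statements together.
\item The ordinary axiom of choice does not reduce univalent categories to Rezk completions of strict ones. In its presence, that reduction is equivalent to $\AC_1$.
\item The finite members of the chain do not decide the plus principle.
\end{itemize}
Several questions remain.
Our counterexample to the plus principle relies on the failure of $\AC_\infty$, and we have not considered whether $\AC_\infty$ implies that principle.
Our proof of Lemma~\ref{lem:blass} changes the indexing set, so it does not classify the axioms obtained by fixing $X$, such as the forms of countable choice.
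One may also ask for which sets of degrees the cohomology of sets can be nonzero when $\AC_0$ holds; we have shown only that the least such degree can be any integer greater than one.
Finally, the arguments of \S\S\ref{sec:choice}--\ref{sec:strict} have not been checked in a proof assistant, although they should be well suited to one.

\end{document}
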